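# The last super-Euclidean filling function of the jet groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Young computed the filling functions $\mathrm{FV}^i$ of the jet group $J^m(\mathbb R^k)$ for $i\le k+1$. We compute, for all $m$ and $k$, the filling function in degree $N=\binom{m+k}{k}$. This is the last degree in which filling is harder than in Euclidean space. For $m\ge2$ the exponent comes from a grading other than the Carnot grading. In particular, the Engel group has $\mathrm{FV}^3(V)\sim V^{9/5}$, which completes the list of its filling functions.

## 1. Introduction

Give $G=J^m(\mathbb R^k)$ a left-invariant Riemannian metric, and put
$$N=\binom{m+k}{k},\qquad n=\dim G=N+k,\qquad Q=k+\frac{N(m+k+1)}{k+1}.$$
Here $Q$ is the exponent of volume growth. The filling volume $\mathrm{FV}(T)$ of an integral Lipschitz cycle $T$ is the infimal mass of an integral Lipschitz chain with boundary $T$. The function $\mathrm{FV}^i(V)$ is its supremum over $(i-1)$-cycles of mass at most $V$. The higher Dehn function $\delta^{i-1}$ is defined in the same way with spheres and balls. We use $\preceq$ and $\sim$ for the usual comparison of growth rates, as in [Y1].

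### Previous results

Young's main theorem [Y1] states that
$$\mathrm{FV}^i\sim V^{i/(i-1)}\quad(2\le i\le k),\qquad \mathrm{FV}^{k+1}\sim V^{(k+m+1)/k}.$$
In [Y2] he computed the remaining filling functions of the Heisenberg groups ($m=1$), matching lower bounds of Burillo [B]. Gruber [G] obtained analogous results in the lowest and highest degrees for other Carnot groups. In the top degree, $\mathrm{FV}^n\sim V^{Q/(Q-1)}$ by work of Varopoulos; see [CS]. Pallier [P] proves polynomial upper bounds for all finitely generated nilpotent groups and surveys the known exact results.

Applied to the horizontal maps of [Y1], Proposition 8 of [Y2] gives the sub-Euclidean bounds $\mathrm{FV}^{n-j}\preceq V^{(Q-j)/(Q-j-1)}$ for $0\le j<k$. These cover all degrees above $N$. In degree $N$, that proposition and the standard lower bound give only
$$V^{N/(N-1)}\preceq \mathrm{FV}^N\preceq V^{(Q-k)/(Q-k-m-1)}.\tag{1}$$
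For the Engel group $J^2(\mathbb R)$ these exponents are $3/2$ and $2$. To my knowledge, for $m\ge2$ no function $\mathrm{FV}^i$ with $k+2\le i\le N$ had been determined.

### The new result

**Theorem.** *For all $m,k\ge1$, the group $J^m(\mathbb R^k)$, and hence each of its lattices, satisfies*
$$\mathrm{FV}^N(V)\sim\delta^{N-1}(V)\sim V^p,\qquad p=\frac{(k+2)N}{(k+2)N-2(k+1)}.$$

For $m=1$ this is Young's super-Euclidean exponent $(k+2)/k$ for the Heisenberg groups. The new cases are all those with $m\ge2$. In each of them $p$ lies strictly between the exponents in (1).

**Corollary.** *The model filiform group $J^m(\mathbb R)$ has $\mathrm{FV}^{m+1}\sim V^{(3m+3)/(3m-1)}$. The complete list of filling functions of the Engel group is*
$$\mathrm{FV}^2\sim V^4,\qquad \mathrm{FV}^3\sim V^{9/5},\qquad \mathrm{FV}^4\sim V^{7/6}.$$

The degrees $k+2\le i\le N-1$ are not determined here.

Section 2 proves the lower bound with an explicit sphere. Sections 3 and 4 prove a Sobolev-type inequality for linking numbers, which is the main new estimate. Section 5 converts it into fillings, following Young's method of intersecting a cycle with randomly translated horizontal cells at every scale [Y2]. Summing over the scales directly would lose a factor $\log V$. Section 6 removes this loss.

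Homogeneous kernels for general gradings were used by Pansu and Rumin [PR] to study $\ell^{q,p}$-cohomology. The elimination step in Lemma 1 is modelled on Rumin's reduction of the de Rham complex, which is also described there.

From now on $m\ge2$, so $N\ge3$ and $1<p<2$. Since $\delta^d\preceq\mathrm{FV}^{d+1}$ for $d\ge2$ (Gromov and White; see [Y1, §2]), it suffices to prove the upper bound for cycles and the lower bound with spheres. Constants in $\lesssim$ depend only on $m$, $k$ and fixed auxiliary choices.

## 2. The model and the lower bound

Let $W$ be the $N$-dimensional space of polynomials of degree at most $m$ on $\mathbb R^k$. We write the $m$-jet of $P\in W$ at $x$ as $(x,P)$. Then $G=\mathbb R^k\times W$, with
$$(y,w)(x,P)=(y+x,\ w+P(\cdot-y)).$$
We regard $\mathbb R^k$ and $W$ as subgroups. Left translations are products of affine maps of the two factors, and $dx\,dP$ is a Haar measure.

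We use the left-invariant metric whose orthonormal coframe at $(x,P)$ consists of the $dx_i$ and the forms
$$\vartheta_\alpha(\dot x,\dot P)=\partial^\alpha\dot P(x),\qquad|\alpha|\le m.$$
The closed $N$-form $dP$ is a constant multiple of $\bigwedge_\alpha\vartheta_\alpha$, so it is bounded.

We need two families of automorphisms:
$$s_r(x,P)=(rx,\ r^{m+1}P(\cdot/r)),\qquad \Delta_r(x,P)=(rx,\ r^{2m}P(\cdot/r)).$$
Both give $dx_i$ weight $1$. The Carnot dilation $s_r$ gives $\vartheta_\alpha$ weight $m+1-|\alpha|$, and $\Delta_r$ gives it weight $2m-|\alpha|$. The mean of $|\alpha|$ is $mk/(k+1)$. So these maps multiply volume in $W$ by $r^D$ and $r^\Theta$ respectively, where
$$D=Q-k,\qquad \Theta=\frac{Nm(k+2)}{k+1}.$$
Note that $p=\Theta/(\Theta-2m)$. Since every weight is at least $1$,
$$\text{for }r\ge1,\ s_r\text{ multiplies the mass of an $N$-chain by at most }r^D.\tag{2}$$

**Proof of the lower bound.** Choose $x_1,\dots,x_N\in\mathbb R^k$ such that the evaluations $\mathrm{ev}_i(P)=P(x_i)$ are coordinates on $W$. For $v\in\mathbb R^N$ put $\lambda_i(v)=\max(|v_i|-1,0)$. The set $\Sigma=\{\sum\lambda_i=1\}$ is the boundary of a convex polytope. Define $f:\Sigma\to G$ by
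$$f(v)=\Big(\sum_i\lambda_i(v)x_i,\ P_v\Big),\qquad P_v(x_i)=\max(-1,\min(1,v_i)).$$
The map $v\mapsto P_v$ has degree one onto the boundary of a cube. Integrating $dP$ shows that every filling of $\Delta_r\circ f$ has mass $\gtrsim r^\Theta$.

We now bound the volume of $\Delta_r\circ f$ for $r\ge1$. Consider the part of $\Sigma$ where $|v_i|>1$ for $i\in I$ and $|v_i|<1$ otherwise, and put $q=|I|$. There the tangent $(N-1)$-vector of $f$ is $X\wedge Y$, where $X\in\Lambda^{q-1}\mathbb R^k$ and $Y\in\Lambda^{N-q}W$ is dual to $\bigwedge_{i\in I}\mathrm{ev}_i$. Over the point $x=\sum\lambda_ix_i$, Taylor's formula gives
$$\mathrm{ev}_i=\sum_\alpha\frac{(x_i-x)^\alpha}{\alpha!}\,\vartheta_\alpha .$$
If all terms of $\bigwedge_I\mathrm{ev}_i$ have $\Delta$-weight at least $e$, then $\Delta_r$ stretches $X\wedge Y$ by at most $r^{q-1+\Theta-e}$.

* If $q=1$, then $x=x_i$, and we can take $e=2m$.
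* If $q=2$, the two vectors $x_i-x$ are parallel. The weight-$m$ parts of the two evaluations are then proportional, and we can take $e=2m+1$.
* If $q\ge3$, take $e=qm$. This is at least $2m+q-1$, because $m\ge2$.

Thus $\Delta_r\circ f$ has volume $\lesssim r^{\Theta-2m}$. Hence both $\mathrm{FV}^N$ and $\delta^{N-1}$ are $\succeq V^p$. ∎

## 3. Two primitives of a closed form

For a nonzero linear form $\ell$ on $\mathbb R^k$, a point $x\in\mathbb R^k$ and $t=(t_0,\dots,t_m)\in\mathbb R^{m+1}$, put
$$t_{\ell,x}=\sum_{d=0}^m t_d\,\ell(\cdot-x)^d\in W.$$
Let $\mathbf u_r$ be the uniform probability measure on the box $\{|t_d|\le r^{2m-d}\text{ for all }d\}$. Define two measures on $\mathbb R^{m+1}$:
$$\nu_1=\sum_{r\in2^{\mathbb Z}}(r^m+r^{2m})\,\mathbf u_r,\qquad 
\nu_2=(1+t_m)\,dt_m\ \text{ on the ray }\{(0,\dots,0,t_m):t_m\ge0\}.$$

**Lemma 1.** *Let $F$ be a smooth, closed, compactly supported $(k+1)$-form on $G$. For each $\ell\ne0$ and each $\nu\in\{\nu_1,\nu_2\}$, there is a smooth form $A$ with $dA=F$ and*
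$$|A|(x,P)\lesssim\int|F|(x,P+t_{\ell,x})\,d\nu(t).$$
*The constant is uniform for $\ell$ in a compact set of nonzero forms.*

**Proof for $\nu_2$.** The flow $\Psi_t(x,P)=(x,P+t\,\ell(\cdot-x)^m)$ has a generator $Y$ of constant length. Its derivative is
$$(\dot x,\dot P)\mapsto\big(\dot x,\ \dot P-tm\,\ell(\dot x)\,\ell(\cdot-x)^{m-1}\big).$$
This is the identity plus $t$ times a bounded map of rank one. So all its exterior powers have norm $\lesssim1+t$ for $t\ge0$. Take $A=-\int_0^\infty\Psi_t^*\iota_YF\,dt$. Cartan's formula gives $dA=F$.

**Proof for $\nu_1$.** *Step 1: symbols.* Identify $\mathbb R^{m+1}$ with the space $U$ of polynomials of degree at most $m$ in one variable $z$. Put $\Delta_rz^d=r^{2m-d}z^d$ and $\tau_\theta u=u(\cdot-\theta)$. These maps act on $\Lambda^jU$, and $\Delta_r\tau_\theta=\tau_{r\theta}\Delta_r$.

A *symbol of degree $e$* is a smooth map $f:U^*\setminus0\to\Lambda^jU$ with
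$$f(\xi\circ\Delta_r)=r^e\Delta_r^{-1}f(\xi).$$
Any smooth map on the unit sphere of $U^*$ extends uniquely to such a symbol. Put
$$f_\theta(\xi)=\tau_\theta f(\xi\circ\tau_\theta),\qquad\mathcal Lf=\partial_\theta f_\theta|_{\theta=0}.$$
The operator $\mathcal L$ raises the degree by one. Contraction $\iota_\xi$ preserves the degree and commutes with $f\mapsto f_\theta$.

Let $\omega=z^m\wedge z^{m-1}$. We claim that there are a $U$-valued symbol $a$ of degree $0$ and an $\mathbb R\omega$-valued symbol $b$ of degree $1$ with
$$\xi(a(\xi))=1,\qquad\mathcal La=\iota_\xi b.\tag{3}$$

Let $\omega_j=\partial_\theta^j\tau_\theta\omega|_{\theta=0}$, which has weight $2m+1+j$. Let $\mathcal E\subset\Lambda^2U$ be the span of the $\omega_j$. It contains every $\tau_\theta\omega$.

For $\xi\ne0$, the map $\iota_\xi:\mathcal E\to\ker\xi$ is onto. To see this, suppose that $\eta\in U^*$ annihilates its image, and put $\gamma(\theta)=(z-\theta)^m$. Since $\gamma\wedge\gamma'=-m\tau_\theta\omega$, the polynomials $\xi(\gamma(\theta))$ and $\eta(\gamma(\theta))$ have zero Wronskian. They are therefore linearly dependent. The $\gamma(\theta)$ span $U$, so $\eta\in\mathbb R\xi$.

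Choose any symbol $a_0$ of degree $0$ with $\xi(a_0)=1$. Then $\mathcal La_0(\xi)\in\ker\xi$. A smooth right inverse of $\iota_\xi$ over the unit sphere gives a symbol $\sum_jf_j\omega_j$ of degree $1$ whose contraction is $\mathcal La_0$. For scalar $f$ and $j\ge1$ we have
$$f\omega_j=\mathcal L(f\omega_{j-1})-(\mathcal Lf)\,\omega_{j-1}.$$
Descending induction on $j$ gives $\sum_j f_j\omega_j=b+\mathcal LB$, where $b$ is $\mathbb R\omega$-valued of degree $1$ and $B$ has degree $0$. Then $a=a_0-\iota_\xi B$ satisfies (3).

*Step 2: kernels.* The coefficient of $z^d$ in $a$ is homogeneous of degree $-(2m-d)$. The coefficient of $\omega$ in $b$ is homogeneous of degree $-2m$. The total weight of $U$ is $\Theta_1=3m(m+1)/2>2m$.

A smooth function on $U^*\setminus0$ that is homogeneous of degree $-e$, with $0<e<\Theta_1$, is locally integrable. As a distribution it equals $\int K(t)e^{i\xi(t)}dt$, where
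$$|K(t)|\lesssim\|t\|^{e-\Theta_1},\qquad\|t\|=\max_d|t_d|^{1/(2m-d)}.$$
Indeed, a dyadic partition of unity gives $K(t)=\sum_{r\in2^{\mathbb Z}}r^{e-\Theta_1}K_0(\Delta_r^{-1}t)$ with $K_0$ a Schwartz function. For our coefficients $m\le e\le2m$, so $|K|\,dt\lesssim\nu_1$.

*Step 3: the primitive.* Embed $U$ in $W$ by $u\mapsto u\circ\ell$. Take the Fourier transform in $P$, with dual variable $\Xi\in W^*$. Then $d$ becomes $\hat d=d_x+i\,\Xi\wedge$. Put $\xi=\Xi|_U$, $\theta=\ell(x)$, $\mathbf a=a_\theta(\xi)$ and $\mathbf b=b_\theta(\xi)$, and let a prime denote $\partial_\theta$.

By (3), $\Xi(\mathbf a)=1$ and $\mathbf a'=\iota_\Xi\mathbf b$. With the convention $\iota_{u\wedge v}=\iota_u\iota_v$, it follows that
$$\hat d\,\iota_{\mathbf a}+\iota_{\mathbf a}\hat d=i+d\ell\wedge\iota_{\mathbf a'},\qquad 
\hat d\,\iota_{\mathbf b}-\iota_{\mathbf b}\hat d=i\,\iota_{\mathbf a'}+d\ell\wedge\iota_{\mathbf b'}.$$
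Since $\hat d\hat F=0$, the form
$$\hat A=-i\,\iota_{\mathbf a}\hat F-d\ell\wedge\iota_{\mathbf b}\hat F$$
satisfies $\hat d\hat A=\hat F$. All the terms are integrable in $\Xi$, locally uniformly in $x$, so $dA=F$.

By Step 2, $A(x,P)$ is a finite sum of integrals of $K(t)F(x,P+t_{\ell,x})$, contracted with one or two of the vectors $\ell(\cdot-x)^d$ and possibly wedged with $d\ell$. These vectors have bounded length over $x$. So $A$ is smooth and satisfies the stated bound. Take its real part. ∎

## 4. An inequality for linking numbers

The next lemma splits a subset of $W$ into pieces, each of which is sparse for one of these kernels. The flag of subspaces used in the proof is chosen so that each successive quotient has weight greater than $2m$.

**Lemma 2.** *Normalize Lebesgue measure on $W$ suitably. Let $R\ge1$, and let $\Omega\subset W$ be a Borel set with $|\Omega|<R^\Theta$. Then $\Omega$ is covered by boundedly many Borel sets $\Omega'$ with the following property. There are $\nu\in\{\nu_1,\nu_2\}$ and a probability measure $\lambda$ on a fixed compact set of nonzero linear forms such that*
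$$(\lambda\times\nu)\{(\ell,t):P-t_{\ell,x}\in\Omega'\}\lesssim R^{2m}\quad\text{for all }(x,P)\in G.\tag{4}$$

**Proof.** *A flag.* For $a\in\mathbb R^{k-1}$ put $\ell_a(x)=x_k+\sum_{l<k}a_lx_l$. Expand in the Newton polynomials $\binom a\beta=\prod_l\binom{a_l}{\beta_l}$, where $\beta\in\mathbb Z_{\ge0}^{k-1}$:
$$\ell_a^d=\sum_{|\beta|\le d}\binom a\beta e_{d,\beta}.$$
The Newton polynomials with $|\beta|\le d$ form a basis of the polynomials in $a$ of degree at most $d$. Comparing with the monomial expansion shows that the $e_{d,\beta}$ form a basis of the homogeneous polynomials of degree $d$ on $\mathbb R^k$. We normalize all Lebesgue measures by this basis, and give $e_{d,\beta}$ weight $2m-d$.

Partition the basis of $W$ into blocks indexed by the $\beta$ with $|\beta|\le m-1$.

* If $|\beta|\le m-2$, the block is $\{e_{d,\beta}:|\beta|\le d\le m\}$.
* If $|\beta|=m-1$, let $h$ be the first index with $\beta_h>0$. The block is $\{e_{m-1,\beta},\ e_{m,\beta},\ e_{m,\beta+\epsilon_1},\dots,e_{m,\beta+\epsilon_h}\}$, where the $\epsilon_l$ are the unit multi-indices.

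This is a partition: if $|\beta'|=m$, the block of $e_{m,\beta'}$ is found by lowering the first nonzero entry of $\beta'$ by one. For $k=1$ there is a single block, of the first kind.

Order the blocks lexicographically, comparing last coordinates first. Let $U_i$ be the span of the first $i$ blocks, and let $q_i$ be its total weight. Put
$$\varrho_i(P)=R^{-q_i}|\Omega\cap(P+U_i)|,\qquad\varrho_0=1_\Omega .$$
The last $\varrho_i$ is less than $1$. So the sets $\Omega_i=\{\varrho_{i-1}\ge1>\varrho_i\}$ cover $\Omega$. Each $\Omega_i$ is $U_{i-1}$-invariant.

Fix $i$ and $(x,P)$. Let $\beta$ index the $i$-th block, and put $q=q_i-q_{i-1}$. By Fubini's theorem, the set
$$O=\{u\in U_i/U_{i-1}:P-u\in\Omega_i\}$$
has measure at most $R^q$. Write $t_{\ell,x}=\sum_d\tilde t_d\ell^d$. Here $\tilde t_d$ is $t_d$ plus a linear combination of the $t_{d'}$ with $d'>d$.

*Blocks of the first kind.* Let $\lambda$ be the point mass at $\ell=\ell_\beta$. We have $\binom\beta{\beta'}=0$ unless $\beta'\le\beta$ coordinatewise. So $t_{\ell,x}\in U_i$, and its coordinates in $U_i/U_{i-1}$ are $(\tilde t_d)_{d\ge|\beta|}$. These lie in $O$ with $\mathbf u_r$-probability at most $(R/r)^q$. Since $q>2m$,
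$$\sum_{r\in2^{\mathbb Z}}(r^m+r^{2m})\min\{1,(R/r)^q\}\lesssim R^{2m}.$$
This is (4) for $\Omega_i$ and $\nu_1$.

*Blocks of the second kind.* Now $q=(m+1)+m(h+1)$ and $h\ge1$. Let $\lambda$ be the law of $\ell=\ell_a$, where $a=\beta+(z_1,\dots,z_h,0,\dots,0)$ and $z$ is uniform in $[0,1]^h$.

Suppose that $\binom a{\beta'}\ne0$ and $|\beta'|\le m$. Then $\beta'_l\le\beta_l$ for $l>h$. So either $\beta'$ precedes $\beta$, or $\beta'$ is one of $\beta,\beta+\epsilon_1,\dots,\beta+\epsilon_h$. Hence $t_{\ell,x}\in U_i$ again. Its coordinates in $U_i/U_{i-1}=\mathbb R\times\mathbb R^{h+1}$ are
$$\sigma=c(z)\big(t_{m-1}-m\ell_a(x)t_m\big),\qquad 
y=c(z)\,t_m\Big(1,\frac{z_1}{\beta_1+1},\dots,\frac{z_h}{\beta_h+1}\Big),$$
where $c(z)=\binom a\beta\in[1,m]$. For $t_m\ne0$, the map $(t_m,z)\mapsto y$ is injective, with Jacobian comparable to $|t_m|^h$.

Call a point of $\Omega_i$ *thick* if the line through it in direction $e_{m-1,\beta}$ meets $\Omega_i$ in length at least $R^{m+1}$, and *thin* otherwise.

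For the thick points use $\nu_2$. The corresponding values of $y$ lie in a set of measure at most $R^{m(h+1)}$. So the left side of (4) is
$$\lesssim\int_0^{R^m}(1+t)\,dt+R^{m(h+1)}\sup_{t\ge R^m}\frac{1+t}{t^h}\lesssim R^{2m}.$$

For the thin points use $\nu_1$. The terms with $r\le R$ have total mass $\lesssim R^{2m}$. The sum of the other terms has a marginal in $(t_{m-1},t_m)$ with density
$$\lesssim\sum_{r>R}r^{2m}r^{-(2m+1)}\lesssim R^{-1}.$$
Consider the set of $(t_{m-1},t_m,z)$ for which $P-t_{\ell,x}$ is thin. Its part with $|t_m|\le R^m$ has measure $\lesssim R^mR^{m+1}$, by thinness. Its part with $|t_m|>R^m$ has measure $\lesssim R^{-mh}|O|\le R^{2m+1}$, by the Jacobian bound. This proves (4). ∎

For Lipschitz chains $T,c$ of complementary dimensions, the intersection number $I(T,gc)$ is defined for almost every $g\in G$. Up to sign, it is the degree at $g$ of the map $(a,b)\mapsto ab^{-1}$ on $T\times c$. It is therefore an integrable, integer-valued function of $g$.

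Fix a constant $L_0$. A *sheet* over a nondegenerate closed $k$-simplex $K\subset\mathbb R^k$ is a smooth section $x\mapsto(x,P(x))$ over $K$ whose $k$-dimensional Jacobian in $G$ is at most $L_0$. Put $\Phi(M)=M+M^p$.

**Proposition 3.** *Let $T$ be an integral Lipschitz $(N-1)$-cycle, and let $\mu$ be the projection of its mass measure to $\mathbb R^k$. Let $c$ be an integral Lipschitz $(k+1)$-chain whose boundary is a signed sum of sheets over $K_1,\dots,K_l$. Then, for almost every $y\in\mathbb R^k$,*
$$\int_W|I(T,ywc)|\,dw\lesssim\Phi\Big(\sum_i\mu(y+K_i)\Big).$$
*The constant does not depend on $T$, $c$ or $l$.*

**Proof.** First let $F$ be as in Lemma 1, and put $u(w)=\int_{wc}F$. Let $P_i$ be the section over $K_i$, and set
$$f(x,P)=\sum_i1_{K_i}(x)\,|F|(x,P+P_i(x)).$$
By Stokes' theorem and Lemma 1,
$$|u(w)|\lesssim\int_{\mathbb R^k}\int f(x,w+t_{\ell,x})\,d\nu(t)\,dx$$
for every $\ell$ and $\nu$ that occurs in Lemma 2.

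Given $\Omega$ of finite measure, apply Lemma 2 with $R^\Theta=1+|\Omega|$. For each piece $\Omega'$, average the last inequality over $\lambda$ and integrate over $w\in\Omega'$. Since $2m/\Theta=1-1/p$, (4) gives
$$\int_\Omega|u|\lesssim(1+|\Omega|)^{1-1/p}\sum_i\int_{K_i\times W}|F|.\tag{5}$$

Now let $\varphi_\varepsilon\ge0$ be a smooth approximate identity on $G$ with shrinking supports. The current $\int\varphi_\varepsilon(h)\,hT\,dh$ is represented by a smooth, closed, compactly supported $(k+1)$-form $F_\varepsilon$. As functions of $g$,
$$\int_{gc}F_\varepsilon=\int\varphi_\varepsilon(h)\,I(T,h^{-1}gc)\,dh\longrightarrow I(T,gc)\quad\text{in }L^1(G).$$
Also $\limsup_{\varepsilon\to0}\int_{K\times W}|F_\varepsilon|\lesssim\mu(K)$ for every compact $K$.

Write $g=yw$. Along a subsequence, the convergence holds in $L^1(W)$ for almost every $y$. Apply (5) to $y^*F_\varepsilon$ and pass to the limit. For $u(w)=I(T,ywc)$ and $M=\sum_i\mu(y+K_i)$ we obtain
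$$\int_\Omega|u|\lesssim(1+|\Omega|)^{1-1/p}M.$$
Take $\Omega=\{u\ne0\}$. Since $u$ is integer-valued, $|\Omega|\le\|u\|_1<\infty$. Hence $\|u\|_1\lesssim M+M^p$. ∎

## 5. From linking numbers to fillings

### 5.1. A complex containing all scales

Let $W_0\subset W$ be the polynomials with integer coefficients. Put $\Gamma=\mathbb Z^k\times W_0$ and $s=s_2$. Then $\Gamma$ is a lattice and $s(\Gamma)\subset\Gamma$. The lattice $W_j=s^j(W_0)$ of $W$ has covolume proportional to $2^{jD}$.

Let $H$ be the group of affine maps of $G$ generated by $s$ and the left translations by $\Gamma$. Let $C_q$ be the free abelian group on the tuples $(h_0,\dots,h_q)\in H^{q+1}$, with the usual boundary. This is a free resolution of $\mathbb Z$ over every subgroup of $H$. Let $\operatorname{aff}(h_0,\dots,h_q)$ be the affine simplex with vertices $h_i(0,0)$. This defines an equivariant chain map.

For a lattice $\Gamma'\subset\Gamma$, identify $C_*\otimes_{\Gamma'}\mathbb Z$ with the $\Gamma'$-invariant chains consisting of finitely many orbits. The map $\operatorname{aff}$ identifies its homology with $H_*(\Gamma'\backslash G)$.

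Choose a $\Gamma$-invariant $n$-cycle $E$ representing the fundamental class. Both $E$ and $sE$ represent the fundamental class of $s(\Gamma)\backslash G$. So there is a finite chain $Z\in C_{n+1}$ with
$$sE-E=\partial\sum_{\gamma\in s(\Gamma)}\gamma Z.$$
We write $Z$ as a signed sum of tuples, called its *terms*.

A *site* is a pair $b=(j,x)$ with $j\in\mathbb Z$ and $x\in2^{j+1}\mathbb Z^k$. We call $j$ its *level*. Put
$$Z_b=(x,0)\,s^j\sum_{w\in W_1}wZ .$$
This is the sum of the $W_{j+1}$-translates of $(x,0)s^jZ$. For each $j$,
$$\partial\sum_xZ_{(j,x)}=s^{j+1}E-s^jE.\tag{6}$$
So the locally finite sum of all the $Z_b$ is a cycle.

Call $b=(j,x)$ and $b'=(j',x')$ *neighbours* if a term of $Z_b$ and a term of $Z_{b'}$ share a vertex. Since $Z$ is finite, there is $c_0\ge1$ such that neighbours satisfy
$$|j-j'|\le c_0,\qquad|x-x'|\le c_02^j.\tag{7}$$

For a set $\mathcal S$ of sites, put $Z_{\mathcal S}=\sum_{b\in\mathcal S}Z_b$. Let $\partial\mathcal S$ be the set of sites in $\mathcal S$ that have a neighbour outside $\mathcal S$. Because the sum of all the $Z_b$ is a cycle, $\partial Z_{\mathcal S}$ is a subsum of the signed faces of the terms of the $Z_b$ with $b\in\partial\mathcal S$.

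Let $\mathcal K\subset C_*$ be the subcomplex generated by the $H$-translates of the terms of $E$ and $Z$ and their faces. It has finitely many $H$-orbits of tuples. The following is Young's holonomic construction [Y1, §4.2].

**Lemma 4.** *For some $L_0$, there is an $H$-equivariant map $\psi$ from the geometric realization of $\mathcal K$ to $G$, Lipschitz on each simplex, which sends every $k$-simplex to a signed sum of boundedly many sheets.*

**Proof.** Pass to the second barycentric subdivision. This is a simplicial complex on whose simplices $H$ acts freely, and the vertices of each simplex lie in distinct orbits. So a generic equivariant, simplexwise affine map $\kappa$ to $\mathbb R^k$ embeds every simplex of dimension at most $k$.

The group $H$ acts on functions on $\mathbb R^k$ by $(y,w)f=w+f(\cdot-y)$ and $sf=2^{m+1}f(\cdot/2)$. This is compatible with its action on the jet sections $j^mf:\mathbb R^k\to G$.

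By induction on $\dim\sigma\le k$, choose equivariantly a germ $f_\sigma$ of a smooth function along $\kappa(\sigma)$ that extends the germs chosen for the faces of $\sigma$. This is possible because the latter germs agree near their intersections. They glue to a germ along $\kappa(\partial\sigma)$, which extends by a cutoff. Set $\psi=j^mf_\sigma\circ\kappa$ on $\sigma$.

The derivative of $j^mf$ is bounded in terms of the derivatives of $f$ of order $m+1$, whose size is unchanged by $H$. There are finitely many orbits, so one $L_0$ suffices. Extend $\psi$ equivariantly to the higher skeleta by affine coning. ∎

The straight-line homotopy from $\psi$ to $\operatorname{aff}$ is equivariant, so $\psi E$ has degree one. Fix $L\ge1$ such that, for every site $b=(j,x)$, the $\psi$-images of the terms of $Z_b$ lie over the closed ball
$$B_b=B(x,L2^j)\subset\mathbb R^k.$$

### 5.2. The smallest scale

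Let $T$ be an $(N-1)$-cycle of mass at most $V$, where $V\ge2$. By the deformation theorem [Y1, Theorem 2], $T$ is homologous, by a chain of mass $\lesssim V$, to a simplicial cycle of mass $\lesssim V$ in a fixed $\Gamma$-invariant triangulation. So we may assume that $T$ is simplicial and nonzero.

For a cochain $\phi$ of degree $a$, use the cap product
$$\phi\frown(h_0,\dots,h_q)=\phi(h_0,\dots,h_a)\,(h_a,\dots,h_q).$$
It satisfies $\partial(\phi\frown X)=(-1)^a(\phi\frown\partial X-d\phi\frown X)$.

For a simplex $e$ of the triangulation and almost every $g\in G$, define a cochain on $\mathcal K$ by $\phi_{e,g}(\tau)=I(e,g\psi\tau)$. Then $d\phi_{e,g}=\pm\phi_{\partial e,g}$. So, with signs depending only on $\dim e$,
$$\Pi_g(e)=\pm\, g\operatorname{aff}(\phi_{e,g}\frown E)$$
is a chain map. It preserves the augmentation because $\psi E$ has degree one. It depends only on $g\Gamma$.

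Let $g$ be uniform in $G/\Gamma$. The chain $\Pi_g(e)$ lies within bounded distance of $e$. Its expected mass is bounded by a constant times finitely many integrals $\int_G|I(e,g\psi\tau)|\,dg$, and so is $\lesssim1$.

Inductively, let $\mathcal H_g(e)$ be the affine cone from a vertex of $e$ over the cycle $e-\Pi_g(e)-\mathcal H_g(\partial e)$. This cone also lies within bounded distance of $e$ and has expected mass $\lesssim1$. Hence
$$T-\Pi_gT=\partial\mathcal H_g(T),\qquad\mathbb E\operatorname{mass}\mathcal H_g(T)\lesssim V.\tag{8}$$

Write $g=yw$, with $y\in[0,1)^k$ and $w\in W/W_0$. By Fubini's theorem we can fix $y$ with the following properties:

* all the intersection numbers above are defined for almost every $w$;
* (8) holds with the expectation taken over $w$ alone;
* Proposition 3 holds for all the countably many chains $\psi c$ with $c\in\mathcal K_{k+1}$.

Replacing $T$ by $y^{-1}T$, we may take $y=0$. Let $\mu$ be the projection of the mass measure of $T$ to $\mathbb R^k$, and put $\mu_b=\mu(B_b)$.

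### 5.3. The cost of a site

The cochain $\phi_w(\tau)=I(T,w\psi\tau)$ is a cocycle of degree $k+1$. Put
$$\langle X\rangle=w\operatorname{aff}(\phi_w\frown X).$$
Then $\partial\langle X\rangle=\pm\langle\partial X\rangle$ and $\langle E\rangle=\pm\Pi_wT$. Let $J\ge1$ be an integer, to be chosen shortly. From now on $w$ is uniform in $W/W_J$.

For a site $b$ of level $0\le j<J$, let $n_b(w)$ be the sum of $|\phi_w(\tau)|$ over all $(k+1)$-faces $\tau$ of all terms of $Z_b$. These faces form boundedly many $W_{j+1}$-orbits. Unfolding each orbit and applying Proposition 3 gives
$$\mathbb E\,n_b\lesssim2^{-jD}\Phi(\mu_b).\tag{9}$$
By (2), each affine $N$-face of $Z_b$ has mass $\lesssim2^{jD}$. Therefore
$$\mathbb E\operatorname{mass}\langle Z_b\rangle\lesssim\Phi(\mu_b).\tag{10}$$

The same unfolding applies to $s^JE$, using balls of radius $\lesssim 2^J$ centred on $2^J\mathbb Z^k$. These have bounded overlap, so
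$$\mathbb E\,\|\phi_w\frown s^JE\|_{\ell^1}\lesssim2^{-JD}V^p.$$
Choose $J\lesssim\log V$ so that this expectation is at most $1/2$. The chain has integer coefficients, so
$$\langle s^JE\rangle=0\quad\text{with probability at least }1/2.\tag{11}$$

## 6. Summing over scales

Summing (10) would give the bound $V^p\log V$. The logarithm arises when $\mu$ stays concentrated near one point over many scales. We treat such scales together.

Put $A=2^{c_0}(2L+c_0)$. A *tube* with centre $\zeta\in\mathbb R^k$ is any set of sites $(j,x)$ satisfying $0\le j<J$ and $|x-\zeta|\le A2^j$. The next lemma shows that only the boundary of a tube contributes to its cost.

**Lemma 5.** *For every tube $\mathcal S$, the cycle $\partial\langle Z_{\mathcal S}\rangle$ has filling volume at most a random variable of expectation*
$$\lesssim\Phi\Big(\sum_{b\in\partial\mathcal S}\mu_b\Big).$$

**Proof.** Let $\rho(x,P)=(\zeta,P)$, where $\zeta$ is the centre. Apply the straight-line homotopy from the identity to $\rho$ to the cycle $\langle\partial Z_{\mathcal S}\rangle$. An affine $(N-1)$-face coming from a site $(j,x)$ sweeps out a prism. Since $|x-\zeta|\le A2^j$, this prism is obtained from a member of a bounded family by applying $s^j$ and a left translation. By (2), its mass is $\lesssim2^{jD}$. By (9), the homotopy has expected mass $\lesssim\sum_{\partial\mathcal S}\Phi(\mu_b)$. This is within the required bound, since $\Phi$ is superadditive.

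It remains to fill the boundary of $\rho\langle Z_{\mathcal S}\rangle$. This is an affine $N$-chain in the $N$-dimensional space $\{\zeta\}\times W$. Let $v_w:W\to\mathbb Z$ be its multiplicity function.

Its boundary has filling volume $\lesssim\|v_w\|_1$. Indeed, triangulate a large cube so that this boundary lies in the $(N-1)$-skeleton. Relative to that skeleton, the chain is homologous to the simplicial chain with multiplicities $v_w$, and $N$-chains in the skeleton have zero mass.

We now express $v_w$ as a single intersection number. For generic $P\in W$, let $\chi_P(\sigma)$ be the degree at $P$ of the projection of $\operatorname{aff}\sigma$ to $W$. This is an $N$-cocycle on $\mathcal K$. Let $c_P$ be the image of $Z_{\mathcal S}$ under the opposite cap product
$$(h_0,\dots,h_q)\mapsto\chi_P(h_{q-N},\dots,h_q)\,(h_0,\dots,h_{q-N}).$$
Each $Z_b$ has only boundedly many terms whose affine image projects onto a set containing $P$. This is clear for $b=(0,0)$, and follows for all $b$ because $H$ acts by product maps. So $c_P$ is a finite $(k+1)$-chain, and by construction
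$$v_w(w+P)=\phi_w(c_P).$$

Since $\chi_P$ is a cocycle, $\partial c_P$ is, up to sign, the image of $\partial Z_{\mathcal S}$ under the same operation. Hence $\partial\psi c_P$ is a signed sum of sheets, with boundedly many over $B_b$ for each $b\in\partial\mathcal S$ and no others. Proposition 3 gives
$$\int_W|\phi_w(c_P)|\,dw\lesssim\Phi\Big(\sum_{b\in\partial\mathcal S}\mu_b\Big).$$

Finally, $\phi_w(c_{P+u})=\phi_{w+u}(c_P)$ for $u\in W_J$. If $\mathcal D$ is a fundamental domain for $W_J$, it follows that
$$\mathbb E\|v_w\|_1=\frac1{|\mathcal D|}\int_{\mathcal D}\int_W|\phi_w(c_P)|\,dP\,dw
=\frac1{|\mathcal D|}\int_{\mathcal D}\int_W|\phi_w(c_P)|\,dw\,dP.$$
This proves the lemma. ∎

We choose the tubes by random sampling, in the spirit of the random partitions of [CKR].

**Lemma 6.** *The sites of levels $0\le j<J$ can be partitioned into finitely many tubes $\mathcal S_i$ and a remainder $\mathcal R$ such that*
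$$\sum_i\Big(\sum_{b\in\partial\mathcal S_i}\mu_b\Big)^p+\sum_{b\in\mathcal R}\mu_b^p\lesssim\mu(\mathbb R^k)^p.$$
*The constant does not depend on $J$.*

**Proof.** By homogeneity, assume that $\mu$ is a probability measure. Let $\zeta_1,\zeta_2,\dots$ be independent samples from $\mu$. Put $d_1=\infty$ and $d_i=\min_{l<i}|\zeta_i-\zeta_l|$, and define
$$\mathcal S_i=\{(j,x):0\le j<J,\ \ |x-\zeta_i|\le A2^j,\ \ 2A2^j<d_i\}.$$
These tubes are disjoint by the triangle inequality. Only finitely many are nonempty, because $\mu$ has compact support. We bound the expectations of the two sums.

*The tubes.* We claim that the balls $B_b$ with $b=(j,x)\in\partial\mathcal S_i$ have bounded overlap. There are boundedly many at each level. If $|x-\zeta_i|\ge2L2^j$, every point of $B_b$ is at distance comparable to $2^j$ from $\zeta_i$, so these balls have bounded overlap.

If $|x-\zeta_i|<2L2^j$, then by (7) every neighbour $(j',x')$ satisfies $|x'-\zeta_i|\le A2^{j'}$. So $j$ must be within $c_0$ of an end of the interval of levels allowed in $\mathcal S_i$. There are boundedly many such sites, which proves the claim.

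All these balls lie in the open ball of radius $d_i$ about $\zeta_i$. Let $M_i$ be its measure, so that $\sum_{\partial\mathcal S_i}\mu_b\lesssim M_i$. Condition on $\zeta_i$, and let $0<t<1$. If $M_i>t$, the earlier samples all miss the smallest closed ball about $\zeta_i$ of measure at least $t$. Hence $\mathbb P(M_i>t)\le(1-t)^{i-1}$, and $\mathbb EM_i^p\lesssim i^{-p}$. This is summable because $p>1$.

*The remainder.* Choose an integer $c$ with $2^c\ge2A+1$, and put $a_j(\eta)=\mu(B(\eta,2^j))$. Let $b=(j,x)$ be a site with $0\le j<J$ and $\mu_b>0$, and let $\eta\in B_b$. Then $\mu_b\le a_{j+c}(\eta)$.

If the first sample $\zeta_i$ that falls in $B(\eta,2^{j+c})$ lies in $B(\eta,2^j)$, then $b\in\mathcal S_i$. So $\mathbb P(b\in\mathcal R)\le1-a_j(\eta)/a_{j+c}(\eta)$. By concavity of $t^{p-1}$,
$$\mu_b^p\,\mathbb P(b\in\mathcal R)\le\int_{B_b}a_{j+c}^{p-2}(a_{j+c}-a_j)\,d\mu
\le\frac1{p-1}\int_{B_b}\big(a_{j+c}^{p-1}-a_j^{p-1}\big)\,d\mu .$$
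The balls at each level have bounded overlap, and the sum over $j$ telescopes. So the total is $\lesssim1$.

Some choice of the samples therefore gives the stated bound. ∎

**Proof of the upper bound.** Fix a partition as in Lemma 6. It does not depend on $w$. By (6),
$$\pm\big(\langle s^JE\rangle-\langle E\rangle\big)=\sum_i\partial\langle Z_{\mathcal S_i}\rangle+\sum_{b\in\mathcal R}\partial\langle Z_b\rangle .$$
Only finitely many terms are nonzero, because $T$ has compact support.

Combine this identity with (8), (10) and Lemmas 5 and 6. For the appropriate sign, $\mathrm{FV}(T\pm\langle s^JE\rangle)$ is at most a random variable $Y(w)$ with
$$\mathbb EY\lesssim V+V^p+\sum_{0\le j<J}\sum_x\mu_{(j,x)}\lesssim V^p+JV\lesssim V^p.$$
By (11) and Markov's inequality, there is a $w$ with $\langle s^JE\rangle=0$ and $Y(w)\lesssim V^p$. Hence $\mathrm{FV}(T)\lesssim V^p$. Together with Section 2, this proves the Theorem. ∎
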